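\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{explanation}[theorem]{Explanation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfV}{\mathbf V}
\newcommand{\cI}{\mathscr I}
\newcommand{\eps}{\varepsilon}
\newcommand{\lh}{\ell g}
\newcommand{\rest}{{\restriction}}
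\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\name}[1]{\underset{\sim}{#1}{}}
\newcommand{\then}{\underline{then}}
\newcommand{\Then}{\underline{Then}}
\newcommand{\when}{\underline{when}}
\newenvironment{PROOF}[1]
  {\begin{proof}\renewcommand{\qedsymbol}{$\square_{#1}$}}{\end{proof}}

\begin{document}

\title{A short proof of the corrected iteration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\lambda$ inaccessible, Shelah constructed $(<\lambda)$-strategically
complete $\lambda^+$-c.c.\ forcing notions adding sequences of dominating
members of $\prod_{\eps<\lambda}\theta_\eps$, such that every subsequence is
generic for the forcing of the corresponding length. We give a short direct
proof of this theorem. Our conditions are sets of trunks, two conditions are
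compatible exactly when they intersect, and the reduction of a condition to a
subsequence is its restriction. The proof works along any well founded partial
order.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\S0 \quad Introduction

\S1 \quad Systems [Good systems are defined by recursion on the index set.]

\S1A \quad The frame

\S1B \quad Changing the index set

\S1C \quad Powers

\S2 \quad The Forcing $\bbP_M$ [Its basic properties, and restriction to subsets.]

\S3 \quad The Main Conclusion

\S3A \quad Dominating, and changing the generic

\S3B \quad The main result

\S3C \quad The connection with $\bbQ_{\bar\theta}$ [Not used in the main result.]

\section{Introduction}

Our aim is a short proof of the main theorem of Shelah
\cite[Conclusion 2.12]{Sh1126}. Let $\lambda$ be inaccessible and let
$\bbQ_{\bar\theta}$ be the forcing recalled in \ref{z2}, which adds a dominating
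member of $\prod_{\eps<\lambda}\theta_\eps$. Iterate it with
$(<\lambda)$-support. Is each subsequence of the generic sequence generic for
the iteration whose length is its order type?

For finite support iterations of Suslin c.c.c.\ forcing the answer is positive,
by Judah and Shelah \cite{JS}. Their proof uses the absoluteness of maximal
antichains, which is not available for uncountable $\lambda$. Shelah's theorem,
stated in full in \ref{main}, says that the iteration can be replaced by a
forcing which has this property and retains domination, strategic completeness
and the chain condition. It arose from the consistency proof of
$\mathrm{cov}_\lambda(\mathrm{meagre})<\mathfrak d_\lambda$ in \cite{Sh945}.

The proof in \cite{Sh1126} surrounds the coordinates of interest by auxiliary
ones, forms an existentially closed iteration with partial memory, and takes the
complete subforcing generated by the original coordinates. To compare different
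lengths, it needs an existentially closed iteration small enough to serve as an
auxiliary piece of another one. This is obtained by counting types, in two ways
(\S3 and \S4A there). Horowitz and Shelah \cite{HS} extend the method to a wide
class of definable forcing notions. We know of no other proof.

We use no iteration, no existential closure and no types. A condition of an
iteration, seen from a subset of the coordinates, need not be a condition of the
shorter iteration. But it keeps one ability: it can announce lower bounds for
the coming values at a coordinate $x$, if it is allowed to extend the coordinates
below $x$. We take this ability as a definition. A system of states is
\emph{good} if it can do this at each $x$, in the presence of any good system on
the coordinates below $x$. Then forgetting coordinates and adding coordinates
both preserve goodness, each by the induction hypothesis for the other
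(\ref{index}). It remains to show that good systems can be run together
(\ref{crucial}). The forcing is made from all of them.

Several ideas come from earlier work. From \cite{Sh1126} we take the plan of
admitting all possible auxiliary information, the use of trunks as the
certificate of compatibility, and the interleaving argument in \ref{gen}
(see \S3C there). An axiomatic treatment of trunks, for other purposes, appears
in \cite{Sh1257}. Adding dominating functions along a partial order goes back to
Hechler \cite{He}, and for uncountable cardinals to Cummings and Shelah
\cite{CS}. Defining a class by testing its members against opponents is familiar
from proof theory, e.g.\ \cite{Gi}. No result of these works is used below.

We prove every clause of \cite[2.12]{Sh1126}. We do not claim that our forcing is
isomorphic to the one built there, and we do not treat the further statements on
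the ambient iteration (2.14, \S4B and \S4C there) which are quoted in
\cite{Sh945}. In \S3C we show in what sense each coordinate is generic for
$\bbQ_{\bar\theta}$.

\begin{notation}\label{z1}
1) In a forcing notion, $p\le q$ means that $q$ is stronger. The
\emph{completion} of a forcing notion is the set of non-zero members of its
complete Boolean algebra, where $p\le q$ means that $q$ implies $p$. We identify
conditions with their images in the completion.

2) We write $\nu\trianglelefteq\rho$ when $\nu$ is an initial segment of $\rho$.
For sequences of ordinals, $\nu$ \emph{obeys} $g$ when $\lh(\nu)\le\lh(g)$ and
$g(\eps)\le\nu(\eps)$ for all $\eps<\lh(\nu)$.

3) Let $\Pi\bar\theta=\prod_{\eps<\lambda}\theta_\eps$. For
$\eta,g\in\Pi\bar\theta$, we say that $\eta$ \emph{dominates} $g$ when
$g(\eps)<\eta(\eps)$ for all large enough $\eps<\lambda$.
\end{notation}

\begin{definition}\label{z2}
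1) $\bbQ_{\bar\theta}$ consists of the pairs $(\nu,g)$ with $g\in\Pi\bar\theta$
and $\nu$ a proper initial segment of $g$. We let $(\nu,g)\le(\nu',g')$ when
$\nu\trianglelefteq\nu'$ and $g'$ obeys $g$.

2) A forcing notion is \emph{$(<\lambda)$-strategically complete} \when\ for
every condition $p$ and every $\alpha<\lambda$, player COM has a strategy which
gives her a legal move in each round of the following game. In round
$\beta<\alpha$, COM chooses $p_\beta\ge p$ above all earlier moves, and then INC
chooses $q_\beta\ge p_\beta$. Such a forcing adds no sequences of ordinals of
length $<\lambda$.
\end{definition}

\section{Systems}

\subsection*{\S1A. The frame}

\begin{hypothesis}\label{hyp}
1) $\lambda$ is strongly inaccessible, and for $\eps<\lambda$, $\theta_\eps$ is
an infinite regular cardinal with $\eps<\theta_\eps<\lambda$.

2) $L$ is a well founded partial order; in the main case it is an ordinal. The
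letters $M,U,X$ denote subsets of $L$, and $M_{<x}=\{y\in M:y<_Lx\}$. Let
$\dep(M)$ be the least ordinal above the $L$-ranks of all members of $M$. So
$\dep(M_{<x})<\dep(M)$ for $x\in M$.

3) $\mu=(|L|+\lambda)^\lambda$.
\end{hypothesis}

\begin{definition}\label{trunk}
Let $\Seq=\bigcup\{\prod_{\eps<\zeta}\theta_\eps:\omega\le\zeta<\lambda\}$, a set
of cardinality $\lambda$.

1) A \emph{trunk on $M$} is a function $t$ into $\Seq$ whose domain is a subset
of $M$ of cardinality $<\lambda$. Its values are its \emph{entries}. It is
\emph{$\zeta$-long} when all its entries have length $>\zeta$.

2) $t\le t'$ means that $\dom(t)\subseteq\dom(t')$ and
$t(x)\trianglelefteq t'(x)$ for $x\in\dom(t)$. In contrast, $t\subseteq t'$ is
inclusion of functions.

3) Two trunks are \emph{coherent} when they are equal on their common domain.
\end{definition}

An increasing sequence of $<\lambda$ trunks has a supremum, obtained by taking
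unions at each coordinate. If two such sequences are coherent term by term, then
their suprema are coherent.

\begin{definition}\label{system}
A \emph{system on $M$} is a quasi order $R$ of cardinality $\le\mu$, whose members
are called \emph{states}, with an assignment $r\mapsto(t_r,f_r)$ such that:
\begin{enumerate}
\item[(a)] $t_r\le f_r$ are trunks on $M$ with the same domain $u_r$; we call
$t_r$ the \emph{trunk} of $r$, and $f_r(x)$ its \emph{bound} at $x$,
\item[(b)] if $r\le r'$ \then\ $t_r\le t_{r'}$, and
$f_r(x)\trianglelefteq f_{r'}(x)$ for each $x\in u_r$ with $t_r(x)=t_{r'}(x)$,
\item[(c)] every increasing sequence of states of limit length $<\lambda$ has an
upper bound whose trunk is the supremum of their trunks,
\item[(d)] if $x\in u_r$, $t_r(x)\trianglelefteq\nu\in\Seq$ and $\nu$ obeys
$f_r(x)$, \then\ for some $r'\ge r$, the trunk $t_{r'}$ is $t_r$ with the entry
at $x$ replaced by $\nu$.
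\end{enumerate}
States, possibly of different systems, are called coherent or $\zeta$-long when
their trunks are.
\end{definition}

\begin{definition}\label{good}
By recursion on $\dep(M)$, a system $R$ on $M$ is \emph{good on $M$} \when\ for
every $x\in M$:
\begin{enumerate}
\item[$\boxplus_x$] if $S$ is a good system on $M_{<x}$, the states $r\in R$ and
$s\in S$ are coherent, $x\in u_r$ and $\zeta<\lambda$, \then\ there are coherent
$r'\ge r$ and $s'\ge s$ such that
\[
t_{r'}\rest(M\setminus M_{<x})=t_r\rest(M\setminus M_{<x})
\quad\text{and}\quad \lh(f_{r'}(x))\ge\zeta .
\]
\end{enumerate}
Up to isomorphism there is only a set of systems, so this is an ordinary
recursion.
\end{definition}

\begin{explanation}
Think of $r$ as a condition in an iteration, and of $f_r(x)$ as the part decided
so far of the name of the function which $r$ promises to dominate at $x$.
Clause $\boxplus_x$ says that more of this name can be decided by working below
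$x$, whatever other promises $s$ are in force there. A state may carry
information beyond $t_r$ and $f_r$. This takes the place of the auxiliary
coordinates of \cite{Sh1126}.
\end{explanation}

\begin{observation}\label{basic}
1) A disjoint union of at most $\mu$ good systems on $M$ is good on $M$.

2) Let $F$ consist of all pairs $(t,f)$ as in \ref{system}(a), with the largest
order satisfying \ref{system}(b). \Then\ $F$ is a good system on $M$.

3) Let $R$ be good on $M$, $r\in R$, and let $X$ be an initial segment of $M$.
Let $R[r,X]$ consist of the $r'\ge r$ with
$t_{r'}\rest(M\setminus X)=t_r\rest(M\setminus X)$, with trunks and bounds
restricted to $X$. \Then\ $R[r,X]$ is a good system on $X$.

4) In a good system, every state has a $\zeta$-long extension for each
$\zeta<\lambda$.
\end{observation}

\begin{PROOF}{\ref{basic}}
1) Each requirement concerns one summand at a time.

2) For (c), let $t$ be the supremum of the trunks. Let $f(x)$ be the union of a
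tail of the bounds at $x$ if the entry at $x$ is eventually constant, and let
$f(x)=t(x)$ otherwise. For (d), when $\nu\ne t(x)$, replace both $t(x)$ and $f(x)$
by $\nu$. For $\boxplus_x$, just lengthen $f(x)$.

3) The states provided by (c), and by (d) and $\boxplus_y$ for $y\in X$, stay in
$R[r,X]$, because $M_{<y}=X_{<y}$.

4) Given $x\in u_r$, apply $\boxplus_x$ with $s=(\emptyset,\emptyset)$ from
part (2), and then (d) with $\nu=f_{r'}(x)$. This makes the entry at $x$ longer
than $\zeta$. By (c) we can treat all $x\in u_r$ in turn. The domain may grow
meanwhile, so repeat the procedure $\omega$ times and use (c) again.
\end{PROOF}

\subsection*{\S1B. Changing the index set}

Let $U\subseteq M$. A system on $U$ is also a system on $M$. Conversely, from a
system $R$ on $M$ we get a system $R\rest U$ on $U$ by keeping the same quasi
order and restricting each $t_r$ and $f_r$ to $U$.

\begin{claim}\label{index}
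Let $U\subseteq M$.

1) If $R$ is good on $M$ \then\ $R\rest U$ is good on $U$.

2) If $R$ is good on $U$ \then\ $R$ is good on $M$.
\end{claim}

\begin{PROOF}{\ref{index}}
We prove both parts together, by induction on $\dep(M)$. In each part we need
only consider $x\in U$, and the induction hypothesis applies to
$U_{<x}\subseteq M_{<x}$.

1) Let $S$ be good on $U_{<x}$. By part (2) of the induction hypothesis it is
good on $M_{<x}$. Coherence with a state of $S$ means the same in $R$ and in
$R\rest U$. So $\boxplus_x$ for $R$ against $S$ gives $\boxplus_x$ for $R\rest U$
against $S$.

2) Let $S$ be good on $M_{<x}$. By part (1) of the induction hypothesis,
$S\rest U_{<x}$ is good on $U_{<x}$. Coherence with a state of $R$ means the same
in $S$ and in $S\rest U_{<x}$. So $\boxplus_x$ for $R$ against $S\rest U_{<x}$
gives $\boxplus_x$ for $R$ against $S$.
\end{PROOF}

\subsection*{\S1C. Powers}

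\begin{definition}\label{power}
For a system $R$ on $M$, let $R^*$ be the set of sequences
$a=\langle a_i:i<\lh(a)\rangle$ of pairwise coherent states of $R$ such that
$\lh(a)<\lambda$ and every entry of $t_{a_i}$ has length $\ge i$. For
$a,b\in R^*$:
\begin{enumerate}
\item[$(\alpha)$] $t_a=\bigcup_i t_{a_i}$, and $I_a(x)=\{i:x\in u_{a_i}\}$ for
$x\in u_a=\dom(t_a)$,
\item[$(\beta)$] $f_a(x)$ is the pointwise supremum of the $f_{a_i}(x)$ for
$i\in I_a(x)$, taken on the shortest of their lengths,
\item[$(\gamma)$] $a\le b$ \when\ $\lh(a)\le\lh(b)$, $a_i\le b_i$ for all
$i<\lh(a)$, and $I_a(x)=I_b(x)$ for every $x\in u_a$ with $t_a(x)=t_b(x)$,
\item[$(\delta)$] $\xi(a)<\lambda$ is the supremum of $\lh(a)$ and the lengths of
the entries of $t_a$.
\end{enumerate}
\end{definition}

So a further term may start to use a coordinate only when the entry there grows.
Since entries are infinite, every finite sequence of pairwise coherent states
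belongs to $R^*$.

\begin{observation}\label{powersys}
$R^*$ is a system on $M$.
\end{observation}

\begin{PROOF}{\ref{powersys}}
We have $|R^*|\le\mu^{<\lambda}=\mu$. The order is transitive, since
$a\le b\le c$ and $t_a(x)=t_c(x)$ imply $t_a(x)=t_b(x)$.

\underline{Clause (a)}: Every $i\in I_a(x)$ is $\le\lh(t_a(x))$. So for
$\eps\ge\lh(t_a(x))$ we have $|I_a(x)|<\theta_\eps$, and the supremum in
$(\beta)$ is $<\theta_\eps$. Below $\lh(t_a(x))$ all the bounds agree with
$t_a(x)$.

\underline{Clause (b)}: If $a\le b$ and $t_a(x)=t_b(x)$, then $I_a(x)=I_b(x)$, and
$f_{a_i}(x)\trianglelefteq f_{b_i}(x)$ for each $i$ in this set.

\underline{Clause (c)}: Let $\langle a^j:j<\delta\rangle$ be increasing. For
$i<\sup_j\lh(a^j)$, let $b_i$ be an upper bound, as in (c), of those $a^j_i$ which
are defined. Then $b\in R^*$ and $t_b$ is the supremum of the $t_{a^j}$. If
$t_b(x)=t_{a^j}(x)$, then $I_{a^k}(x)$ is constant for $k\ge j$, hence equal to
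$I_b(x)$. So $a^j\le b$.

\underline{Clause (d)}: If $\nu$ obeys $f_a(x)$, it obeys $f_{a_i}(x)$ for each
$i\in I_a(x)$. Apply (d) to these terms and keep the others.
\end{PROOF}

\begin{cc}\label{crucial}
1) If $R$ is good on $M$ \then\ so is $R^*$.

2) For every $\zeta<\lambda$, finitely many pairwise coherent states of good
systems on $M$ have pairwise coherent $\zeta$-long extensions.
\end{cc}

\begin{PROOF}{\ref{crucial}}
By induction on $\dep(M)$. Part (2) follows from part (1) for the same $M$: the
given states form one state of the power of the disjoint union of their systems,
and \ref{basic}(4) applies to it.

For part (1), fix $x\in M$, $\zeta<\lambda$ and a good system $S$ on $X=M_{<x}$.
We first deal with one term.
\begin{enumerate}
\item[$(*)$] If $a\in R^*$ and $s\in S$ are coherent, $x\in u_a$ and
$j\in I_a(x)$, \then\ there are coherent $b\ge a$ and $s'\ge s$ such that $t_b$
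coincides with $t_a$ outside $X$, and $\lh(f_{b_j}(x))\ge\zeta$.
\end{enumerate}
[Why? Let $W$ be the disjoint union of $S$ and the systems $R[a_i,X]$ for
$i<\lh(a)$. By \ref{basic} and the induction hypothesis, $W^*$ is good on $X$.
Regard each $a_i$ as a state of $R[a_i,X]$, and let
$w=\langle s\rangle{}^\frown a$. As $1+i\le\max\{i,\omega\}$, we have $w\in W^*$.
Also $w$ is coherent with $a_j$. By $\boxplus_x$ for $R$ there are coherent
$r\in R[a_j,X]$ and $w'\ge w$ with $\lh(f_r(x))\ge\zeta$.

By part (2) for $X$, we may assume that $r$ and $w'$ are $\xi(a)$-long as states
of $R[a_j,X]$ and $W^*$. By \ref{system}(b), this does not shorten $f_r(x)$. Put
\[
s'=w'_0,\qquad b_j=r,\qquad b_i=w'_{1+i}\ \text{ for } i<\lh(a),\ i\ne j .
\]
Outside $X$, the trunk of each $b_i$ is that of $a_i$. Inside $X$, these trunks
are $\xi(a)$-long and coherent with each other and with $s'$. So $b\in R^*$, and
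$b$ is coherent with $s'$. Every entry of $t_a$ inside $X$ has grown, and
$I_b(y)=I_a(y)$ for $y\in u_a\setminus X$. Hence $a\le b$.]

Now, given $a$ and $s$ as in $\boxplus_x$, apply $(*)$ to each $j\in I_a(x)$ in
turn, using (c) in $R^*$ and in $S$ at limit stages. The trunk outside $X$ never
changes. In particular the entry at $x$ is fixed, so the set $I_a(x)$ is fixed,
and the bounds of the terms at $x$ can only be end-extended. At the end all of
them have length $\ge\zeta$, hence so does their supremum.
\end{PROOF}

\section{The Forcing $\bbP_M$}

\begin{definition}\label{forcing}
1) For a state $r$ of a good system on $M$, let
\[
T_r=\{t: t\text{ is a trunk on $M$, and }t_{r'}\subseteq t
\text{ for some }r'\ge r\}.
\]
The $\le$-least member of $T_r$ is $t_r$; we denote it also by $\tr(T_r)$.

2) $\bbT_M$ is the set of all these $T_r$, where $T\le T'$ means $T'\subseteq T$.
Its completion is $\bbP_M$.

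3) For $x\in M$, let
$\name\eta_x=\bigcup\{\tr(T)(x):T\in\name\bfG,\ x\in\dom(\tr(T))\}$.
\end{definition}

Clearly $r\le r'$ implies $T_{r'}\subseteq T_r$, and for $a\in R^*$ we have
$T_a\subseteq T_{a_i}$ for all $i<\lh(a)$.

\begin{claim}\label{comp}
1) For finitely many states $r_k$ of good systems on $M$, the following are
equivalent:
\begin{enumerate}
\item[(i)] the $T_{r_k}$ have a common upper bound in $\bbT_M$,
\item[(ii)] the $T_{r_k}$ have a common member,
\item[(iii)] the $r_k$ have pairwise coherent extensions.
\end{enumerate}

2) For $u\in[M]^{<\lambda}$ and $\zeta<\lambda$, the conditions whose trunk is
$\zeta$-long and has domain containing $u$ are dense. Hence
$\Vdash\name\eta_x\in\Pi\bar\theta$.

3) Let $R,S$ be good on $M$, and let $a\in R^*$, $r\in R$, $s\in S$ satisfy
$T_a\cap T_r\cap T_s\ne\emptyset$. \Then\ there are coherent $b\ge a$ and
$s'\ge s$ such that some term of $b$ is above $r$.
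\end{claim}

We may omit $s$ in part (3), by taking $s=(\emptyset,\emptyset)\in F$.

\begin{PROOF}{\ref{comp}}
1) The definitions give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Pairwise coherent
extensions form a state $a$ of the power of the disjoint union of the systems.
This power is good by \ref{crucial}, and $T_a$ is a common upper bound.

2) Given $r$, choose a trunk $t\supseteq t_r$ with $u\subseteq\dom(t)$. Then
$\langle r,(t,t)\rangle$ is a state of a good system; apply \ref{basic}(4) to it.
By part (1), trunks of compatible conditions have a common upper bound, so
$\name\eta_x$ is forced to be a function.

3) By part (1) and \ref{crucial}(2), there are pairwise coherent $\xi(a)$-long
states $a'\ge a$, $r'\ge r$ and $s'\ge s$. Then
$b=(a'\rest\lh(a)){}^\frown\langle r'\rangle$ belongs to $R^*$. It is above $a$
because every entry of $t_a$ has grown.
\end{PROOF}

\begin{claim}\label{cc}
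$\bbP_M$ is $\lambda^+$-c.c.\ and $(<\lambda)$-strategically complete.
\end{claim}

\begin{PROOF}{\ref{cc}}
By the $\Delta$-system lemma and $\lambda^{<\lambda}=\lambda$, among any
$\lambda^+$ states two are coherent. Their conditions are compatible by
\ref{comp}(1).

In the game, COM builds good systems $R_\beta$, each obtained from the earlier
ones by adding summands, and an increasing sequence of states
$a^\beta\in R_\beta^*$. In round $\beta$ she plays $T_{a^\beta}$. She starts with
$a^0=\langle r\rangle$, where $T_r$ is above the given condition.

When INC answers $q_\beta$, she chooses $T_r\ge q_\beta$, so
$T_r\cap T_{a^\beta}\ne\emptyset$. She adds the system of $r$ as a summand, which
does not shrink $T_{a^\beta}$. By \ref{comp}(3) she finds $a^{\beta+1}\ge a^\beta$
with a term above $r$. At a limit round she takes the union of the systems and
uses (c) in its power. For each $\gamma>\beta$ some term of $a^\gamma$ is above
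$r$, so $T_{a^\gamma}\ge T_r\ge q_\beta$. Thus all her moves are legal.
\end{PROOF}

\begin{claim}\label{gen}
Every member of $\bbP_M$ is the Boolean value of a formula built from the
statements ``$\nu\trianglelefteq\name\eta_x$'' ($x\in M$, $\nu\in\Seq$) by
negations and conjunctions of size $\le\lambda$. Hence
$\langle\name\eta_x:x\in M\rangle$ determines the generic filter, and
$|\bbP_M|\le(|M|+\lambda)^\lambda$.
\end{claim}

\begin{PROOF}{\ref{gen}}
By the $\lambda^+$-c.c., the values of these formulas form a complete subalgebra
$\bbA$. For a state $r$, let $c_r$ be the meet of all members of $\bbA$ implied by
$T_r$. So a member of $\bbA$ is compatible with $c_r$ iff it is compatible with
$T_r$. Call two states $r,s$ \emph{linked} when $c_r\wedge c_s\ne0$.
\begin{enumerate}
\item[$(*)_1$] If $r,s$ are linked, \then\ some $r'\ge r$ is linked with $s$ and
satisfies $t_s(x)\trianglelefteq t_{r'}(x)$ for all $x\in u_s\cap u_{r'}$.
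\end{enumerate}
[Why? Choose a condition $T\subseteq T_r$ which implies $c_s$, and let $t=\tr(T)$.
For $x\in u_s$, $c_s$ implies $t_s(x)\trianglelefteq\name\eta_x$. So by
\ref{comp}(2) we may assume $t_s\le t$. As $t\in T_r$, there is $r'\ge r$ with
$t_{r'}\subseteq t$. Now $t\in T_{r'}\cap T$, so $T_{r'}$ is compatible with $T$,
hence with $c_s$.]
\begin{enumerate}
\item[$(*)_2$] If $r,s$ are linked, \then\ $T_r$ and $T_s$ are compatible.
\end{enumerate}
[Why? Apply $(*)_1$ alternately to the two sides, $\omega$ times, and take upper
bounds $r^+\ge r$ and $s^+\ge s$ as in (c). Each $x\in u_{r^+}\cap u_{s^+}$
belongs to both domains from some stage on. From then on the entries at $x$ on the
two sides are interleaved, so they have the same union. Thus $r^+$ and $s^+$ are
coherent.]

By $(*)_2$, every $T_s$ which is compatible with $c_r$ is compatible with $T_r$.
Since $T_r$ implies $c_r$, they have the same value. So $\bbA$ contains a dense
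set, and is the whole algebra.
\end{PROOF}

We now come to the property for which the forcing was built.

\begin{claim}\label{sub}
1) For $U\subseteq M$, the map
\[
e(T)=\{t:t\text{ is a trunk on $M$ and }t\rest U\in T\}
\]
is a complete embedding of $\bbT_U$ into $\bbT_M$. It identifies $\bbP_U$ with the
complete subforcing of $\bbP_M$ generated by $\langle\name\eta_x:x\in U\rangle$,
and maps $\name\eta_x$ to $\name\eta_x$.

2) An order isomorphism $h$ from $U$ onto $U'$ induces an isomorphism from
$\bbP_U$ onto $\bbP_{U'}$ mapping $\name\eta_x$ to $\name\eta_{h(x)}$.

3) If $T_r\in\bbT_M$, $X$ is an initial segment of $M$ and $u_r\subseteq X$,
\then\ some member of $\bbP_X$ is above $T_r$.
\end{claim}

\begin{PROOF}{\ref{sub}}
1) If $T=T_r$ for a state of a good system on $U$, then $e(T)$ is the set $T_r$
computed on $M$. So $e(T)\in\bbT_M$ by \ref{index}(2).

For $T'=T_r\in\bbT_M$, where $r\in R$, let $T'\rest U=\{t\rest U:t\in T'\}$. This
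is the set $T_r$ computed in $R\rest U$: if $t$ is a trunk on $U$ and
$t_{r'}\rest U\subseteq t$, then $t\cup t_{r'}$ is a trunk whose restriction to
$U$ is $t$. So $T'\rest U\in\bbT_U$ by \ref{index}(1). Plainly
\[
e(T)\cap T'\ne\emptyset\iff T\cap(T'\rest U)\ne\emptyset .
\]
By \ref{comp}(1), intersecting is the same as being compatible. Hence $e$
preserves order, incompatibility and maximal antichains. It also preserves trunks,
and therefore the names $\name\eta_x$. By \ref{gen} for $U$, these names generate
the image.

2) The definitions refer only to $\lambda$, $\bar\theta$, $\mu$ and the order of
the index set.

3) Let $T\in\bbT_X$ be the condition given by $r$ as a state of $R[r,X]$. Every
state $r'$ of this system has $u_{r'}\subseteq X$ in $R$, so $e(T)\subseteq T_r$.
\end{PROOF}

\section{The Main Conclusion}

\subsection*{\S3A. Dominating, and changing the generic}

\begin{claim}\label{dom}
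Let $x\in M$ and $X=M_{<x}$, let $\name g$ be a $\bbP_X$-name of a member of
$\Pi\bar\theta$, and let $\rho\in\Seq$. \Then\ there is a state $d$ of a good
system on $M$, with trunk $\{(x,\rho)\}$, such that
\[
T_d\Vdash\text{``}\name g(\eps)<\name\eta_x(\eps)\text{ for all }
\eps\in[\lh(\rho),\lambda)\text{''}.
\]
Hence $\name\eta_x$ is forced to dominate every member of
$(\Pi\bar\theta)^{\bfV[\bbP_X]}$.
\end{claim}

\begin{PROOF}{\ref{dom}}
By \ref{cc}, for each $\zeta<\lambda$ there is a maximal antichain
$\cI_\zeta\subseteq\bbT_X$, of size $\le\lambda$, of conditions deciding
$\name g\rest\zeta$. By \ref{basic}(1) there is a single good system $R$ on $X$
such that each of these conditions is $T_r$ for some $r\in R$.

Let $D$ be the set of triples $(a,\nu,h)$ such that $a\in R^*$,
$\rho\trianglelefteq\nu\trianglelefteq h\in\Seq$, and
\begin{enumerate}
\item[$(*)$] $T_a\Vdash\name g(\eps)<h(\eps)$ whenever $\lh(\rho)\le\eps<\lh(h)$.
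\end{enumerate}
On $X$, the trunk and bounds of the triple are those of $a$. At $x$, its entry is
$\nu$ and its bound is $h$. We let $(a,\nu,h)\le(a',\nu',h')$ when $a\le a'$,
$\nu\trianglelefteq\nu'$, and $h\trianglelefteq h'$ in case $\nu=\nu'$.

Clauses (a)--(d) of \ref{system} hold: treat $a$ as in $R^*$, and $(\nu,h)$ as in
the proof of \ref{basic}(2). Demand $(*)$ survives, because $T_a$ only shrinks and
each value of a new $h$ is at least a value of an earlier $h$ at the same place.
For $y\in X$, clause $\boxplus_y$ holds because $R^*$ is good on $X$.

It remains to check $\boxplus_x$. Let $S$ be good on $X$, let $s\in S$ be coherent
with $a$, and let $\lh(h)<\zeta<\lambda$. The conditions $T_a$ and $T_s$ have a
common upper bound, which is compatible with some $T_r\in\cI_\zeta$. By
\ref{comp}(3) there are coherent $b\ge a$ and $s'\ge s$ with $T_b\subseteq T_r$.
So $T_b$ decides $\name g\rest\zeta$, and we can extend $h$ to $h'$ of length
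$\zeta$ with $(b,\nu,h')\in D$. Thus $D$ is good on $M$.

Let $d=(\langle\rangle,\rho,\rho)$ and $\eps\in[\lh(\rho),\lambda)$. Consider a
condition $T\subseteq T_d$ whose trunk $t$ has $\lh(t(x))>\eps$; such conditions
are dense above $T_d$. As $t\in T_d$, there is $(a,\nu,h)\in D$ with
$t_a\subseteq t$ and $\nu=t(x)$. Then $t\in T\cap e(T_a)$, so these two conditions
have a common upper bound. By $(*)$, it forces
$\name g(\eps)<h(\eps)=\nu(\eps)=\name\eta_x(\eps)$. So $d$ is as required.

Lastly, any $T_r$ with $x\in u_r$ is compatible with the $T_d$ obtained for
$\rho=t_r(x)$, since $r$ and $d$ are coherent. This gives the final assertion.
\end{PROOF}

\begin{claim}\label{change}
Let $Z\subseteq L\times\lambda$ have cardinality $<\lambda$, and for
$z=(x,\eps)\in Z$ let $\sigma_z$ be a transposition of $\theta_\eps$. For a trunk
$t$, let $\sigma t$ be the result of applying $\sigma_z$ to $t(x)(\eps)$ for each
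$z=(x,\eps)\in Z$ at which this value is defined. \Then\
$T\mapsto\sigma T=\{\sigma t:t\in T\}$ is an automorphism of $\bbT_M$, and
$\tr(\sigma T)=\sigma\,\tr(T)$.
\end{claim}

\begin{PROOF}{\ref{change}}
The map $\sigma$ is an involution on trunks, preserving $\le$, $\subseteq$ and
coherence. For a system $R$, let $R^\sigma$ be the same quasi order, in which $r$
has trunk $\sigma t_r$. Its bound at $x$ has the same length as $f_r(x)$, begins
with $(\sigma t_r)(x)$, and continues like $f_r(x)$, with one exception. At a later
place $z\in Z$, the value is increased, if necessary, to the first ordinal above
both ordinals moved by $\sigma_z$.

Clauses (a)--(c) of \ref{system} are inherited. For (d), suppose that $\nu$
extends $(\sigma t_r)(x)$ and obeys the new bound. Then $\sigma$ does not move the
later values of $\nu$. So the $\sigma$-image of $\nu$ extends $t_r(x)$ and obeys
$f_r(x)$, and (d) for $R$ applies.

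By induction on $\dep(M)$, if $R$ is good on $M$ then so is $R^\sigma$. Indeed,
$\boxplus_x$ for $R^\sigma$ against $S$ says the same as $\boxplus_x$ for $R$
against $S^\sigma$. Finally, $T_r$ computed in $R^\sigma$ is the $\sigma$-image of
$T_r$ computed in $R$.
\end{PROOF}

\subsection*{\S3B. The main result}

The following is \cite[Conclusion 2.12]{Sh1126}, for $\lambda,\bar\theta$ as in
\ref{hyp}(1). In clause (A)(d), $\lambda_0>\lambda$ is regular, and $Y_\alpha$ is
the set of statements ``$\nu\trianglelefteq\name\eta_\beta$'' for $\beta<\alpha$
and $\lh(\nu)<\lambda$. The forcing $\bbL^+_{\lambda_0}(Y_\alpha,\bbP_\alpha)$
consists of the formulas built from $Y_\alpha$ by negations and conjunctions of
size $<\lambda_0$ which are not forced to be false, ordered by forced implication.

\begin{conclusion}\label{main}
For every ordinal $\delta_*$ there is
$\langle\bbP_\alpha,\name\eta_\beta:\alpha\le\delta_*,\ \beta<\delta_*\rangle$
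such that:
\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(a)] the forcing notions $\bbP_\alpha$ are $\lessdot$-increasing,
\item[(b)] $\name\eta_\alpha$ is a $\bbP_{\alpha+1}$-name of a member of
$\Pi\bar\theta$ dominating $(\Pi\bar\theta)^{\bfV[\bbP_\alpha]}$,
\item[(c)] $\langle\name\eta_\beta:\beta<\alpha\rangle$ is a generic for
$\bbP_\alpha$, and $\name\eta_\alpha$ is a generic for
$\bbP_{\alpha+1}/\bbP_\alpha$; that is, they determine the respective generic
filters,
\item[(d)] under the natural identification, $\bbP_\alpha$ is dense in
$\bbL^+_{\lambda_0}(Y_\alpha,\bbP_\alpha)$,
\item[(e)] $\bbP_\alpha$ is $(<\lambda)$-strategically complete and
$\lambda^+$-c.c.,
\item[(f)] for $\delta\le\delta_*$, the union $\bigcup_{\alpha<\delta}\bbP_\alpha$
is dense in $\bbP_\delta$ if $\cf(\delta)=\lambda$, and is equal to $\bbP_\delta$
if $\cf(\delta)>\lambda$,
\item[(g)] $\bbP_{\delta_*}$ has cardinality\footnote{Here $\delta_*\ge2$ is
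understood; for $\delta_*\le1$ no forcing as above satisfies this equality.}
$|\delta_*|^\lambda$,
\end{enumerate}
\item[(B)] for $U\subseteq\delta_*$, the complete subforcing generated by
$\langle\name\eta_\alpha:\alpha\in U\rangle$ is isomorphic to $\bbP_{\otp(U)}$,
\item[(C)] if $\bfG\subseteq\bbP_{\delta_*}$ is generic over $\bfV$, and
$\langle\eta'_\alpha:\alpha<\delta_*\rangle\in\bfV[\bfG]$ is a sequence of members
of $\Pi\bar\theta$ such that
$\{(\alpha,\eps):\eta'_\alpha(\eps)\ne\name\eta_\alpha[\bfG](\eps)\}$ has
cardinality $<\lambda$, \then\ it is the generic sequence of some
$\bfG'\subseteq\bbP_{\delta_*}$ generic over $\bfV$, and
$\bfV[\bfG']=\bfV[\bfG]$,
\item[(D)] if in addition $\langle\alpha_i:i<\otp(U)\rangle$ lists
$U\subseteq\delta_*$ increasingly, \then\ there is a unique
$\bfG''\subseteq\bbP_{\otp(U)}$ generic over $\bfV$ with
$\name\eta_i[\bfG'']=\eta'_{\alpha_i}$ for all $i<\otp(U)$.
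\end{enumerate}
\end{conclusion}

\begin{PROOF}{\ref{main}}
Let $L=\delta_*$, and let $\bbP_\alpha$ be $\bbP_M$ for
$M=\{\beta:\beta<\alpha\}$. By \ref{sub}(1) we regard it as the complete
subforcing of $\bbP_{\delta_*}$ generated by
$\langle\name\eta_\beta:\beta<\alpha\rangle$.

\underline{Clause (A)}: Sub-clause (a) is now clear, (b) is \ref{dom}, and (e) is
\ref{cc}. Sub-clauses (c) and (d) hold by \ref{gen}; in (d) the two forcing
notions are even equal, up to equivalence of formulas.

For (f), if $\cf(\delta)\ge\lambda$ then every trunk on $\delta$ has bounded
domain, so the union is dense by \ref{sub}(3). Hence each member of $\bbP_\delta$
is the join of $\le\lambda$ members of the union. If $\cf(\delta)>\lambda$, these
lie in one $\bbP_\alpha$, and so does their join.

For (g), the upper bound is in \ref{gen}. For the lower bound, let $c_i$ (for
$i<\lambda$) be the value of ``$1+i$ is the first $\eps>0$ with
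$\name\eta_0(\eps)\ne0$''. For $h:\lambda\to\delta_*$, let $b_h$ be the join over
$i<\lambda$ of the values of ``$c_i$ and $\name\eta_{h(i)}(0)=0$''. The $c_i$ are
pairwise incompatible, and every trunk is the trunk of a condition, by
\ref{basic}(2). So $b_h\ne0$, and if $h(i)\ne h'(i)$, some condition implies $c_i$
and $b_h$ and contradicts $b_{h'}$. Thus $h\mapsto b_h$ is one-to-one.

\underline{Clause (B)}: By \ref{sub}(1),(2). The isomorphism maps
$\name\eta_{\alpha_i}$ to $\name\eta_i$.

\underline{Clause (C)}: By \ref{cc}, the set $Z$ of places where the two sequences
differ belongs to $\bfV$, together with the values of both sequences on $Z$. For
$z\in Z$ let $\sigma_z$ exchange these two values. The automorphism from
\ref{change} belongs to $\bfV$, and it maps $\bfG$ to a filter $\bfG'$ as
required.

\underline{Clause (D)}: Restrict $\bfG'$ to $\bbP_U$ and apply the isomorphism from
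(B). Uniqueness holds by (A)(c).
\end{PROOF}

\begin{remark}\label{more}
1) Claims \ref{cc}--\ref{change} were proved for any well founded partial order
$L$. So $\bbP_U\lessdot\bbP_L$ for every $U\subseteq L$, and $\bbP_U$ depends only
on the isomorphism type of $U$.

2) Of inaccessibility we used only $\lambda=\lambda^{<\lambda}>\aleph_0$, and we
may allow $\theta_\eps=\lambda$. So the theorem holds also for dominating members
of ${}^\lambda\lambda$, for any such $\lambda$.
\end{remark}

\subsection*{\S3C. The connection with $\bbQ_{\bar\theta}$}

This subsection is a supplement. Part (2) below is parallel to the weak genericity
of corrected iterations in \cite[Theorem B]{HS}.

\begin{claim}\label{Q}
Let $x\in M$ and $X=M_{<x}$.

1) $\bbP_{\{x\}}$ is the completion of $\bbQ_{\bar\theta}$, with generic
$\name\eta_x$. So $\name\eta_x$ is $\bbQ_{\bar\theta}$-generic over $\bfV$.

2) Let $\name\cI$ be a $\bbP_X$-name of a subset of $\bbQ_{\bar\theta}$. Assume it
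is forced to be predense in $\bbQ_{\bar\theta}$ in every further forcing extension
which adds no sequences of ordinals of length $<\lambda$. \Then\ $\bbP_M$ forces
that for some $(\nu,g)\in\name\cI$, the sequence $\name\eta_x$ extends $\nu$ and
obeys $g$.
\end{claim}

\begin{PROOF}{\ref{Q}}
1) Identify a non-empty trunk on $\{x\}$ with its entry. For
$(\nu,g)\in\bbQ_{\bar\theta}$ with $\nu$ infinite, let $T(\nu,g)$ be the set of
members of $\Seq$ which extend $\nu$ and obey $g$. The pairs $(\rho,h)\in F$ such
that $\nu\trianglelefteq\rho$ and $h$ obeys $g$ form a good system, and $T(\nu,g)$
is the condition of its state $(\nu,\nu)$. So $(\nu,g)\mapsto T(\nu,g)$ is an
order embedding of a dense subset of $\bbQ_{\bar\theta}$ into $\bbT_{\{x\}}$.

Its range is dense. Given $r$ with $x\in u_r$, use $\boxplus_x$ and (c) to get an
increasing $\lambda$-sequence of states above $r$, all with trunk $t_r$, whose
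bounds have union $g\in\Pi\bar\theta$. By (d), $T(t_r(x),g)\subseteq T_r$.

2) Let $R$ be good on $M$, $r\in R$ and $x\in u_r$. Let $\Sigma$ be the disjoint
union of $R[r,X]$ and representatives of all good systems on $X$, and define
$\Sigma^*$ as in \ref{power}. Although $\Sigma$ is too large to be a system, any
$<\lambda$ members of $\Sigma^*$ lie in the power of a good system made of some of
the summands. So \ref{comp}(3) applies, and $\Sigma^*$ is $(<\lambda)$-complete.

Let $\bfH\subseteq\Sigma^*$ be generic with $\langle r\rangle\in\bfH$. The
conditions $T_{a_i}\in\bbT_X$, for $a\in\bfH$ and $i<\lh(a)$, are pairwise
compatible, and by \ref{comp}(3) they meet every dense open set from $\bfV$. So
they generate a generic $\bfG_X$. Also, the bounds $f_{a_0}(x)$ for non-empty
$a\in\bfH$, computed in $R$, have union $g_*\in\Pi\bar\theta$. [Why? Given $a$,
apply $\boxplus_x$ to $a_0$ against $a$. Make the two resulting states
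$\xi(a)$-long on $X$ by \ref{crucial}(2), and put the first in place of term $0$
of the second. This gives an extension of $a$ with as long a bound as we wish.]

In $\bfV[\bfH]$, the condition $(t_r(x),g_*)$ is compatible with some
$(\nu,g)\in\name\cI[\bfG_X]$. So some $\rho\in\Seq$ extends both $t_r(x)$ and
$\nu$, and obeys both $g_*$ and $g$. Choose a $\bbP_X$-name $\name g$ for $g$.
Choose $a\in\bfH$ and $i$ such that $\rho$ obeys $f_{a_0}(x)$ and $T_{a_i}$ forces
``$(\nu,\name g)\in\name\cI$ and $\rho$ obeys $\name g$''.

Back in $\bfV$, clause (d) gives $r'\ge a_0$ in $R$ with entry $\rho$ at $x$ and
the other entries unchanged. Let $d$ be as in \ref{dom} for $\name g$ and $\rho$.
The states $r'$, $a_i$ (as a state on $X$) and $d$ are pairwise coherent. A common
upper bound of their conditions is above $T_r$ and forces the conclusion.
\end{PROOF}

\end{document}
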